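# The equivariant Atiyah class via jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricolfi proved that the Huybrechts–Thomas Atiyah class of an equivariant perfect complex lifts canonically to the equivariant derived category. We give a short elementary proof. By the Artin–Rees lemma, the universal Atiyah class is defined on a finite-order neighbourhood of the diagonal. The Atiyah class of a flat complex is therefore given by two explicit chain maps, built without derived functors, and both are equivariant.

## 1. Introduction

As in [HT] and [R, §§3–4], all schemes are separated and noetherian over a field $k$. For a $G$-scheme $X$, let $\mathrm{QCoh}^G_X$ be the abelian category of equivariant quasi-coherent sheaves, and let $\Phi\colon D(\mathrm{QCoh}^G_X)\to D(\mathrm{QCoh}_X)$ forget the action. We write $\mathbb L_X$ for the truncated cotangent complex and $\mathrm{At}$ for the truncated Atiyah class of Huybrechts and Thomas [HT]. Both are recalled in §2.

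**Theorem.** *Let $G$ be an affine group scheme of finite type over $k$. Let $X$ be a $G$-scheme admitting an equivariant embedding in a smooth $G$-scheme $A$. For every $E\in D^-(\mathrm{QCoh}^G_X)$ there is a morphism*
$$\mathrm{At}^G_E\colon E\longrightarrow E\otimes^{\mathbf L}\mathbb L_X[1]$$
*in $D(\mathrm{QCoh}^G_X)$ with $\Phi(\mathrm{At}^G_E)=\mathrm{At}_{\Phi E}$. It is natural in $E$ and independent of all choices, including the embedding.*

Any lift of a perfect complex to $D(\mathrm{QCoh}^G_X)$ has bounded cohomology, so it lies in $D^-$. The case $k=\mathbb C$ therefore contains Ricolfi's main theorem [R, Theorem A]: *every lift of a perfect complex to $D(\mathrm{QCoh}^G_X)$ makes its Atiyah class canonically equivariant.* We do not discuss his application to obstruction theories [R, Theorem B].

### Previous work

Ricolfi observes that the complex on $X\times X$ defining the universal Atiyah class is equivariant, and then performs a Fourier–Mukai transform in equivariant derived categories. The second step rests on two inputs:

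- Ample families of equivariant line bundles on $X$ and $X\times X$, obtained from SGA 6 and Sumihiro's linearisation theorem.
- The formalism of [VV, §1.5]: equivariant K-flat and K-injective resolutions, the resulting derived functors, the projection formula, and the compatibility of these functors with $\Phi$.

Kuhn [K] later constructed Illusie's Atiyah class on arbitrary algebraic stacks, recovering Ricolfi's class. His result is more general. It uses simplicial resolutions in ringed topoi and the cotangent complex of a stack. There are also constructions in derived algebraic geometry; see [Ku, Part II] and the references there.

Without a group, Langholf [L] found a Čech formula for the truncated class of a bounded complex of vector bundles. It depends on a cover, trivialisations and lifts of matrices, which need not be invariant. He remarks in [L, §2.2] that the pushforward in the definition must be derived, and that "a simple and general description of the resulting morphism" appears inaccessible.

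### What is new

Proposition 1 gives such a description, using only an ordinary pushforward along an affine morphism. We keep Ricolfi's first observation, and the proposition replaces his second step. No linearisation theorem, ample family, equivariant injective resolution or equivariant derived pushforward is needed. Nor do we use stacks or simplicial methods.

The only equivariant derived functor left is the tensor product in the statement. The flat resolutions defining it are constructed in Lemma 2, by an argument of Positselski.

Besides the definition of $\mathrm{At}$ and basic sheaf theory, we use three textbook facts.

1. **Artin–Rees.** If $I$ is an ideal of a noetherian ring and $C\subset M$ are finitely generated modules, then $C\cap I^nM\subset IC$ for $n\gg0$.
2. Over a regular local ring of dimension at most $d$, one has $\mathrm{Tor}_{d+1}=0$.
3. Let $\mathcal F$ be a full additive subcategory of an abelian category $\mathcal A$, such that every object of $\mathcal A$ is a quotient of an object of $\mathcal F$. Then $K^-(\mathcal F)$, localised at quasi-isomorphisms, is equivalent to $D^-(\mathcal A)$ [KS, §13.2, dual form].

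## 2. The definition of the class

We may assume that $X$ is closed in $A$, by removing the invariant closed set $\overline X\setminus X$. Let $J\subset\mathcal O_A$ be its ideal. Then
$$\mathbb L_X=[\,J/J^2\xrightarrow{\ d\ }\Omega_A|_X\,]$$
in degrees $-1,0$.

Let $\Delta\colon X\to X\times X$ be the diagonal and $\pi_1,\pi_2$ the projections. Let $I\subset\mathcal O_{X\times X}$ and $I_A\subset\mathcal O_{A\times A}$ be the ideals of the diagonals. Put
$$C=\Delta_*(J/J^2),\qquad M=I_A\otimes_{\mathcal O_{A\times A}}\mathcal O_{X\times X}.$$
Then $IC=0$ and $M/IM=\Delta_*(\Omega_A|_X)$, where $df$ is the class of $1\otimes f-f\otimes1$.

The definition in [HT, §2.2] starts from the exact sequence
$$0\to C\xrightarrow{\ \iota\ }M\xrightarrow{\ \mu\ }\mathcal O_{X\times X}\to\Delta_*\mathcal O_X\to0. \tag{1}$$
Here $\iota(f)=f\otimes1-1\otimes f$, and $\mu$ is induced by $I_A\subset\mathcal O_{A\times A}$. We write signs as in [L, §2.2].

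Let $K=[\,C\to M\to\mathcal O_{X\times X}\,]$, in degrees $-2,-1,0$. There are chain maps
$$\Delta_*\mathcal O_X\xleftarrow{\ \varepsilon\ }K\xrightarrow{\ \beta\ }\Delta_*\mathbb L_X[1].$$
The map $\varepsilon$ is the quasi-isomorphism given by (1). The map $\beta$ is the identity of $C$ in degree $-2$ and the projection $M\to M/IM$ in degree $-1$.

For $E\in D(\mathrm{QCoh}_X)$, put
$$\Psi_E(-)=\mathbf R\pi_{2*}(\pi_1^*E\otimes^{\mathbf L}-),$$
so that $\Psi_E(\Delta_*N)=E\otimes^{\mathbf L}N$. By definition,
$$\mathrm{At}_E=\Psi_E(\beta\circ\varepsilon^{-1})\colon E\to E\otimes^{\mathbf L}\mathbb L_X[1].$$

## 3. The jet formula

No group appears in this section. For $n\ge1$, let $j\colon X_n\hookrightarrow X\times X$ be the subscheme defined by $I^{n+1}$. The projections $p_1,p_2\colon X_n\to X$ are **affine**: the preimage of an open subset $\operatorname{Spec}S$ is $\operatorname{Spec}\big((S\otimes_kS)/I^{n+1}\big)$.

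Since $\mu(I^nM)=I^{n+1}$, the complex $K$ has the quotient
$$K_n=[\,C\to M/I^nM\to\mathcal O_{X\times X}/I^{n+1}\,],$$
which is a complex of coherent sheaves on $X_n$. The maps $\varepsilon$ and $\beta$ factor through maps $\varepsilon_n$ and $\beta_n$ on $K_n$.

For a complex $F$ of quasi-coherent sheaves on $X$, define
$$P_n(F)=p_{2*}(p_1^*F\otimes K_n),$$
with all functors underived. Then $\varepsilon_n$ and $\beta_n$ induce chain maps, natural in $F$:
$$F\xleftarrow{\ s_F\ }P_n(F)\xrightarrow{\ t_F\ }F\otimes\mathbb L_X[1]. \tag{2}$$

**Proposition 1.** *There is an $n_0$, depending only on $X\subset A$, with the following property. For every $n\geq n_0$ and every bounded above complex $F$ of flat quasi-coherent sheaves, $s_F$ is a quasi-isomorphism and*
$$\mathrm{At}_F=t_F\circ s_F^{-1}.$$

*Proof.* Apply Artin–Rees on a finite affine cover of $X\times X$. For all large $n$ we get
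$$C\cap I^nM\subset IC=0.$$
Since $C=\ker\mu$, the surjection $\mu\colon I^nM\to I^{n+1}$ is then an isomorphism. Thus the kernel $[\,I^nM\to I^{n+1}\,]$ of $K\to j_*K_n$ is acyclic. Hence $\varepsilon_n$ is a quasi-isomorphism, and
$$\beta\circ\varepsilon^{-1}=j_*\beta_n\circ(j_*\varepsilon_n)^{-1}. \tag{3}$$

For a bounded complex $N$ of quasi-coherent sheaves on $X_n$ we have, naturally in $N$,
$$\Psi_F(j_*N)=\mathbf R\pi_{2*}\,j_*(p_1^*F\otimes N)=p_{2*}(p_1^*F\otimes N).$$
The first equality holds because $\pi_1^*F$ is a bounded above complex of flat sheaves. The second holds because $j$ and $p_2=\pi_2j$ are affine. For complexes pushed forward from the diagonal, this is the identification used in §2.

So $\Psi_F(j_*\varepsilon_n)=s_F$ and $\Psi_F(j_*\beta_n)=t_F$. In particular $s_F$ is a quasi-isomorphism, and applying $\Psi_F$ to (3) gives the formula. ∎

**Remark.** If $X=A$, then $C=0$ and $n=1$ works. One recovers Atiyah's sequence of first-order jets. The corresponding division by $[I^2\to I^2]$ appears in [HT, §2.2], for the classical class with values in $\Omega_X$.

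For the class with values in $\mathbb L_X$, no fixed $n$ suffices in this construction. For $X=\operatorname{Spec}\mathbb C[x]/(x^m)\subset\mathbb A^1$ we have $M\cong\mathbb C[x,y]/(x^m,y^m)$, and every nonzero submodule contains $x^{m-1}y^{m-1}$. So $C\cap I^nM=0$ exactly when $(x-y)^nM=0$, that is, when $n\ge 2m-1$.

## 4. Flat resolutions

Call an equivariant sheaf *flat* if its underlying sheaf is flat. The following proof is a geometric form of Positselski's argument for comodules [P, Lemma 1.1.3].

**Lemma 2.** *Every $N\in\mathrm{QCoh}^G_X$ is a quotient of a flat object of $\mathrm{QCoh}^G_X$.*

*Proof.* We may assume $X=A$. Indeed, if $i\colon X\hookrightarrow A$ is the inclusion, a surjection from a flat sheaf onto $i_*N$ restricts to one onto $i^*i_*N=N$.

Let $U$ be the disjoint union of the members of a finite affine open cover of $A$. Let $G$ act on the affine scheme $V=G\times U$ by left translation on the first factor. The map
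$$q\colon V\to A,\qquad (g,u)\mapsto gu,$$
is equivariant and faithfully flat. It is affine because $A$ is separated. So $B=q_*\mathcal O_V$ is an equivariant, faithfully flat $\mathcal O_A$-algebra. By faithful flatness, $Q\to B\otimes Q$ is injective for every module $Q$. Since $B$ is flat, it follows that $\overline B=B/\mathcal O_A$ is flat.

Let $W$ be the $G$-representation $\Gamma(V,q^*N)$. Evaluation $W\otimes_k\mathcal O_V\to q^*N$ is equivariant, and it is surjective because $V$ is affine. Applying $q_*$ gives an equivariant surjection
$$W\otimes_kB\twoheadrightarrow B\otimes N.$$
Let $N'$ be the preimage of $N\subset B\otimes N$. Then $N'$ surjects equivariantly onto $N$, and
$$0\to N'\to W\otimes_kB\to\overline B\otimes N\to0$$
is exact. As $W\otimes_k B$ and $\overline B$ are flat, on every stalk we obtain
$$\mathrm{Tor}_r(N',-)\cong\overline B\otimes\mathrm{Tor}_{r+1}(N,-)\qquad(r\ge1).$$

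Repeat this construction $d=\dim A$ times. We get an equivariant surjection $N^{(d)}\to N$ with
$$\mathrm{Tor}_1(N^{(d)},-)\cong\overline B^{\otimes d}\otimes\mathrm{Tor}_{d+1}(N,-).$$
This vanishes by fact 2, since $A$ is smooth. So $N^{(d)}$ is flat. ∎

## 5. Proof of the theorem

By Lemma 2 and fact 3, $D^-(\mathrm{QCoh}^G_X)$ is equivalent to the homotopy category of bounded above complexes $F$ of flat equivariant sheaves, with quasi-isomorphisms inverted. For such $F$, the derived tensor product $F\otimes^{\mathbf L}\mathbb L_X$ is $F\otimes\mathbb L_X$. It therefore suffices to construct $\mathrm{At}^G_F$ for these complexes, naturally in $F$.

**Construction.** Let $G$ act diagonally on $X\times X$ and $A\times A$. The ideals $J$, $I$ and $I_A$ are invariant, so $X_n$ is a $G$-scheme and the terms of $K_n$ are equivariant sheaves. The differentials of $K_n$ and $\mathbb L_X$, and the maps $\varepsilon_n$ and $\beta_n$, are induced by inclusions, quotient maps and the rule $f\mapsto f\otimes1-1\otimes f$. These commute with every point of $G$ with values in any $k$-algebra, so they are equivariant.

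Ordinary pullback, tensor product and pushforward along the equivariant affine map $p_2$ preserve equivariant sheaves and maps. Hence (2) is a diagram of complexes in $\mathrm{QCoh}^G_X$.

Take $n\ge n_0$. Cohomology sheaves in $\mathrm{QCoh}^G_X$ are computed on underlying sheaves, so $s_F$ is a quasi-isomorphism there by Proposition 1. Define
$$\mathrm{At}^G_F=t_F\circ s_F^{-1}\quad\text{in }D(\mathrm{QCoh}^G_X).$$
Proposition 1 says that $\Phi(\mathrm{At}^G_F)=\mathrm{At}_{\Phi F}$.

**Naturality.** Diagram (2) is natural for equivariant chain maps. So $\mathrm{At}^G$ commutes with these maps and with the inverses of quasi-isomorphisms, hence with all morphisms of the localised category. In particular, $\mathrm{At}^G_E$ does not depend on the flat resolution of $E$.

**Independence of $n$.** The equivariant quotient map $K_{n+1}\to K_n$ is compatible with the maps to $\Delta_*\mathcal O_X$ and $\Delta_*\mathbb L_X[1]$. So $n$ and $n+1$ give the same morphism.

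**Independence of $A$.** Let $A'\to A$ be an equivariant morphism between two smooth ambient schemes which is the identity on $X$, and take $n$ large enough for both. Pullback of functions gives equivariant chain maps $K_n^A\to K_n^{A'}$ and $\mathbb L_X^A\to\mathbb L_X^{A'}$, compatible with $\varepsilon_n$ and $\beta_n$. Thus $\mathbb L_X^A\to\mathbb L_X^{A'}$ carries the class built from $A$ to the class built from $A'$.

Given two embeddings $X\subset A_1$ and $X\subset A_2$, apply this to both projections of $A'=A_1\times A_2$. The resulting maps
$$\mathbb L_X^{A_1}\to\mathbb L_X^{A'}\leftarrow\mathbb L_X^{A_2}$$
are exactly the quasi-isomorphisms by which the two models of $\mathbb L_X$ are identified [HT, §2.1]. So the two classes agree. ∎
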